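# Unipotent classes, special representations and Harish-Chandra bimodules

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** We fix an adjoint simple group $G$ over $\mathbb C$, with Lie algebra $\mathfrak g$ and Weyl group $W$. Its universal cover is $\tilde G$, and $Z$ is the centre of $\tilde G$. A unipotent class $C$ of $G$, with an element $u\in C$, gives rise to:

- the dimension $\mathbf b_C$ of the variety of Borel subgroups containing $u$;
- the order $\mathbf z_C$ of the component group of $Z_G(u)$;
- the order $\tilde{\mathbf z}_C$ of the component group of $Z_{\tilde G}(\tilde u)$, where $\tilde u$ is the unipotent lift of $u$;
- the Springer representation $\rho_C$ of $W$ attached to the trivial local system on $C$.

We normalize so that $\rho_{\{1\}}$ is the sign representation. The map $C\mapsto\rho_C$ is injective.

A theorem of Lusztig [L4, 1.5], recalled in 1.4, recovers these data from the special representations of the parahoric subgroups of $W$. Most of it was conjectured in [L1] and announced in [L2, 13.3]. The proof in [L4] takes the types one at a time. For classical groups it uses the explicit Springer correspondence and a combinatorial study of symbols. For exceptional groups it is an inspection of tables. The refinements in [GH], [T] also rest on case analysis.

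**0.2.** This paper gives one argument for all types. It needs no list of unipotent classes, of component groups or of representations of $W$.

Let $\mathfrak p$ be a primitive ideal of $U=U(\mathfrak g)$ whose associated variety is the closure of $\log C$. Consider the simple Harish-Chandra bimodules whose left and right annihilators are $\mathfrak p$. Each has a rank over $U/\mathfrak p$. Let $f(\mathfrak p)$ be the sum of the squares of the ranks of those on which $Z$ acts trivially, and let $c(\mathfrak p)$ be the number of characters of $Z$ that occur. We prove three statements.

(i) $f(\mathfrak p)\le\mathbf z_C$, and in case of equality $c(\mathfrak p)\le\tilde{\mathbf z}_C/\mathbf z_C$ (§3).

(ii) Both bounds are attained by an ideal with regular central character (§4).

(iii) For regular central character, $f(\mathfrak p)$ and $c(\mathfrak p)$ are the generic degree denominator and the stabilizer order of the special representation attached to $\mathfrak p$ (§5).

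The theorem follows at once. In particular, Lusztig's formula for $\mathbf z_C$ becomes a version of the identity $|A|=\sum_\sigma(\dim\sigma)^2$ for a finite group $A$.

**0.3.** The results we quote are stated in §2. They are the classical theory of cells and primitive ideals, Losev's restriction functor to a finite $W$-algebra [Lo1], and the canonical quantization of a nilpotent cover [Lo2], [LMM]. These are substantial theorems, but they are general, and none is deduced from Theorem 1.4. One of them, that Goldie rank representations are special, was originally established type by type [BV]. From [LMM] we use only the general construction, and none of the type by type computations.

The inclusion $\bar{\mathcal S}_W\subset\tilde{\mathcal S}_W$ in 1.4(a) and the equality 1.4(b1) have long had general explanations. The work lies in the opposite inclusion and in 1.4(b2), (b3).

Several of the ideas have earlier sources. The link between ranks of bimodules and Lusztig's asymptotic algebra is due to Joseph [J3], [J4], and 5.4 is a version of it. That algebra was compared with component groups by means of $W$-algebras in [LO], building on [BFO], for integral central characters and hence for special classes. The use of quantization to produce a primitive ideal for every orbit comes from [Lo2]. Its use to produce bimodules indexed by representations of the component group comes from [LMM]; see also [MMY] for comparisons with Lusztig's finite groups. What we add is the count in §§3–4, valid for every central character, and the observation that it yields Lusztig's theorem.

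*Notation.* Representations are over $\mathbb C$; for Weyl groups this is equivalent to working over $\mathbb Q$. The identity component of an algebraic group $Q$ is $Q^0$.

## Contents

1. Statement of the theorem.
2. Recollections.
3. The upper bounds.
4. An ideal attaining the bounds.
5. Cells.
6. End of the proof.

Index.

## 1. Statement of the theorem

**1.1.** Let $E$ be an irreducible representation of a finite Weyl group $W'$. Write the lowest term of its generic degree as $f_E^{-1}q^{a_E}$. Let $b_E$ be the lowest degree in which $E$ occurs in the symmetric algebra of the reflection representation. One calls $E$ *special* if $a_E=b_E$. The special representations form a set $\mathcal S_{W'}$.

If $W'$ is a reflection subgroup of $W$ and $E_1\in\mathcal S_{W'}$, then $\operatorname{Ind}_{W'}^WE_1$ has exactly one irreducible constituent $E$ with $b_E=b_{E_1}$. We denote it by $j(E_1)$.

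**1.2.** Choose a Cartan subalgebra $\mathfrak h$ and positive roots. Let $X\subset P\subset\mathfrak h^*$ be the root and weight lattices, so that $P/X$ is the character group of $Z$. Let $\delta$ and $\check\delta$ be the half sums of the positive roots and of the positive coroots.

Let $\check\alpha_i$ ($i\in I$) be the simple coroots, let $\check\alpha_0$ be the lowest coroot, and put $\tilde I=I\sqcup\{0\}$. For $J\subsetneq\tilde I$, the *parahoric subgroup* $W_J$ is generated by the reflections attached to the $\check\alpha_i$ with $i\in J$. Let $\Omega$ be the stabilizer in $W$ of the set $\{\check\alpha_i;i\in\tilde I\}$. It permutes $\tilde I$, and it acts by conjugation on the pairs $(J,E_1)$ with $J\subsetneq\tilde I$, $E_1\in\mathcal S_{W_J}$. Let $\Omega_{J,E_1}$ be the stabilizer of $(J,E_1)$.

**1.3.** For an irreducible representation $E$ of $W$, let $\mathcal Z_E$ be the set of pairs $(J,E_1)$ as above with $j(E_1)=E$. Put
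$$\bar{\mathcal S}_W=\{E;\ \mathcal Z_E\ne\emptyset\},\qquad \tilde{\mathcal S}_W=\{\rho_C;\ C\text{ a unipotent class}\}.$$
For $E\in\bar{\mathcal S}_W$ put
$$\mathfrak a_E=\max\{f_{E_1};\ (J,E_1)\in\mathcal Z_E\},$$
$$\mathfrak c_E=\max\{|\Omega_{J,E_1}|;\ (J,E_1)\in\mathcal Z_E,\ f_{E_1}=\mathfrak a_E\}.$$

**Theorem 1.4** (Lusztig). (a) $\tilde{\mathcal S}_W=\bar{\mathcal S}_W$.

(b) *For every unipotent class $C$, with $E=\rho_C$, we have*

(b1) $\mathbf b_C=b_E$;

(b2) $\mathbf z_C=\mathfrak a_E$;

(b3) $\tilde{\mathbf z}_C/\mathbf z_C=\mathfrak c_E$.

**1.5.** We first pass from parahoric subgroups to integral Weyl groups. For $\lambda\in\mathfrak h^*$ put
$$W_\lambda=\{w\in W;\ w\lambda-\lambda\in X\},\qquad \hat W_\lambda=\{w\in W;\ w\lambda-\lambda\in P\}.$$
Then $W_\lambda$ is the Weyl group of the roots $\alpha$ with $\langle\check\alpha,\lambda\rangle\in\mathbb Z$, and it is normal in $\hat W_\lambda$. For $E_1\in\mathcal S_{W_\lambda}$ let $c(\lambda,E_1)$ be the order of the stabilizer of $E_1$ in $\hat W_\lambda/W_\lambda$. Call $\lambda$ *dominant regular* if $\langle\check\alpha,\lambda\rangle\notin\{0,-1,-2,\dots\}$ for all positive roots $\alpha$. We show:

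(a) *For each $J\subsetneq\tilde I$ there is a dominant regular $\lambda$ such that $W_\lambda=W_J$ and $c(\lambda,E_1)=|\Omega_{J,E_1}|$ for all $E_1\in\mathcal S_{W_J}$.*

(b) *For each $\lambda\in\mathfrak h^*$ there are $w\in W$ and $J\subsetneq\tilde I$ such that $wW_\lambda w^{-1}=W_J$ and $c(\lambda,E_1)\le|\Omega_{J,{}^wE_1}|$ for all $E_1\in\mathcal S_{W_\lambda}$.*

The groups $W_\lambda$ and $\hat W_\lambda$ are the isomorphic images in $W$ of the stabilizers of $\lambda$ in $W\ltimes X$ and $W\ltimes P$. The simplex $\Delta\subset X\otimes\mathbb R$ given by $\check\alpha_i\ge0$ ($i\in I$), $\check\alpha_0\ge-1$ is a fundamental domain for $W\ltimes X$. Its stabilizer in $W\ltimes P$ is a complement to $W\ltimes X$, and it projects isomorphically onto $\Omega$ [B, VI, §2]. In this way $\Omega$ acts on $\Delta$.

So if $\lambda\in\Delta$ lies on exactly the walls indexed by $J$, then $W_\lambda=W_J$, and $\hat W_\lambda$ is the semidirect product of $W_J$ with the stabilizer of $\lambda$ in $\Omega$. This stabilizer is contained in that of $J$, with equality when $\lambda$ is the barycentre of its face. Adding $2\delta\in X$ to the barycentre gives (a).

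For (b), apply to the coordinates of $\lambda\in X\otimes\mathbb C$ a $\mathbb Q$-linear injection $\mathbb C\to\mathbb R$ fixing $1$. This changes neither $W_\lambda$ nor $\hat W_\lambda$. Then move $\lambda$ into $\Delta$ by $W\ltimes X$.

## 2. Recollections

**2.1.** Let $W'$ be a finite Weyl group with a choice of simple reflections. Let $\kappa_x=\sum_yP_{y,x}(1)\,y$ be the Kazhdan–Lusztig basis of $\mathbb C[W']$. A left cell $\Gamma$ gives a subquotient $[\Gamma]$ of the left regular representation, with basis $\kappa_x$ ($x\in\Gamma$). Two-sided cells are stable under inversion.

Lusztig's asymptotic algebra $\mathbf J$ has a basis $t_x$ ($x\in W'$) with integer structure constants, and a linear antiautomorphism given by $t_x^*=t_{x^{-1}}$. It has the following properties [L3, Ch. 18, 20].

(a) Each left cell $\Gamma$ contains an element $d=d^{-1}$ such that $t_xt_d=t_x$ for $x\in\Gamma$ and $t_xt_d=0$ for $x\notin\Gamma$.

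(b) There is an algebra isomorphism $\mathbb C[W']\cong\mathbf J$ under which, for each $\Gamma$, the map $\kappa_x\mapsto t_x$ is a module isomorphism $[\Gamma]\to\mathbf Jt_d$. In particular $\mathbf J=\prod_E\operatorname{End}(E)$.

(c) For the trace $\tau=\sum_Ef_E^{-1}\operatorname{tr}(\cdot,E)$, the number $\tau(t_xt_y^*)$ is $1$ if $x=y$ and $0$ otherwise.

(The isomorphism in [L3] differs from ours by the sign character. This does not affect (c), since $f_{E\otimes\mathrm{sgn}}=f_E$.)

**2.2.** A *Harish-Chandra bimodule* is a finitely generated $U$-bimodule $B$ on which the adjoint action of $\mathfrak g$ is locally finite. Then $\tilde G$ acts on $B$, and $Z$ acts by bimodule automorphisms. Let $V(B)\subset\mathfrak g^*=\mathfrak g$ be the associated variety of $B$. For the following facts see [Ja] and [J2].

(a) If $\mathfrak p$ is the left or the right annihilator of $B$, then $V(B)=V(U/\mathfrak p)$. If $B$ is simple, both annihilators are primitive. If $V(B)$ consists of nilpotent elements, $B$ has finite length.

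(b) If $\mathfrak p$ is primitive, then $V(U/\mathfrak p)$ is the closure of a nilpotent orbit $\mathbb O$, and $V(U/\mathfrak p')\subset\bar{\mathbb O}-\mathbb O$ for every ideal $\mathfrak p'\supsetneq\mathfrak p$. We say that $\mathfrak p$ *belongs to* the class $\exp\mathbb O$.

(c) Let $M(\nu)$ be the Verma module of highest weight $\nu-\delta$, and let $L(\nu)$ be its simple quotient. Every primitive ideal is the annihilator of some $L(\nu)$. In particular it is stable under the Chevalley antiautomorphism of $U$.

**2.3.** Let $\lambda$ be dominant regular. The positive roots determine simple reflections in $W_\lambda$. The elements $\omega\in\hat W_\lambda$ such that $\omega\lambda$ is dominant regular form a complement $\Omega_\lambda$ to $W_\lambda$, and they permute these simple reflections. The following facts are in [BG] and [Ja, Kap. 5–7, 14, 16], given the Kazhdan–Lusztig multiplicity formula (see [S] for nonintegral $\lambda$).

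(a) The primitive ideals with the central character of $M(\lambda)$ are the ideals $\mathfrak p_x=\operatorname{Ann}L(x\lambda)$, $x\in W_\lambda$. We have $\mathfrak p_x=\mathfrak p_y$ if and only if $x$ and $y$ lie in the same left cell. Ideals of this form are called *regular*.

(b) The functor $B\mapsto B\otimes_UM(\lambda)$ is an equivalence from the Harish-Chandra bimodules which have the central character of $M(\lambda)$ on the right to the modules in category $\mathcal O$ with weights in $\lambda+P$. For $\nu\in\lambda+P$ let $B(\nu)$ be the bimodule corresponding to $L(\nu)$. Its left annihilator is $\operatorname{Ann}L(\nu)$, and $Z$ acts on it by the class of $\nu-\lambda$ in $P/X$.

(c) The simple bimodules with the central character of $M(\lambda)$ on both sides are the $B(x^{-1}\omega\lambda)$, with $x\in W_\lambda$ and $\omega\in\Omega_\lambda$. The right annihilator of $B(x^{-1}\omega\lambda)$ is $\mathfrak p_x$, and its left annihilator is $\mathfrak p_{\omega^{-1}x^{-1}\omega}$.

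(d) Put $B_x=B(x^{-1}\lambda)$ for $x\in W_\lambda$, and let $K$ be the span of the $B_x$ in the complexified Grothendieck group. Identify $K$ with $\mathbb C[W_\lambda]$ so that, under (b), $w$ corresponds to $M(w^{-1}\lambda)$. Then the bases $(B_x)$ and $(\kappa_x)$ are dual for the bilinear form in which $W_\lambda$ is orthonormal. Left multiplication by any $\kappa_w$ on $K$ is induced by a projective functor. This is a direct summand of the functor of tensoring with a finite dimensional $\mathfrak g$-module, applied here to the left $U$-module structure.

**2.4.** Keep the notation of 2.3, and let $\Theta$ be a two-sided cell of $W_\lambda$. The ideals $\mathfrak p_x$ ($x\in\Theta$) all belong to one class $C$. Define a $W_\lambda$-linear map $\pi$ from $K$ to the polynomial functions on $\mathfrak h^*$ by $\pi(w)=(w\check\delta)^{\mathbf b_C}$. The theory of Goldie rank polynomials gives the following; see [J1], [Ja, Kap. 14], [BV], and [J2], [H] for the last equality.

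(a) If $\dim V(B_x)<\dim C$, then $\pi(B_x)=0$. If $x\in\Theta$, then $\pi(B_x)(\lambda)>0$.

(b) The polynomials $\pi(B_x)$, $x\in\Theta$, span an irreducible representation $E_\Theta$ of $W_\lambda$. The map $\Theta\mapsto E_\Theta$ is a bijection from the two-sided cells onto $\mathcal S_{W_\lambda}$.

(c) $b_{E_\Theta}=\mathbf b_C$ and $j(E_\Theta)=\rho_C$.

**2.5.** Let $C=\exp\mathbb O$ and $e\in\mathbb O$. Let $Q$ be the centralizer in $\tilde G$ of an $\mathfrak{sl}_2$-triple containing $e$. Then
$$\tilde{\mathbf z}_C=|Q/Q^0|,\qquad \mathbf z_C=|Q/ZQ^0|,\qquad \tilde{\mathbf z}_C/\mathbf z_C=|Z/(Z\cap Q^0)|.$$
Let $\mathcal H_C$ be the category of Harish-Chandra bimodules $B$ with $V(B)\subset\bar{\mathbb O}$, and let $m(B)$ be the multiplicity of such a $B$ along $\mathbb O$.

The finite $W$-algebra $\mathcal W$ of $e$ carries an action of $Q/Z$ and an equivariant Lie algebra map $\operatorname{Lie}Q\to\mathcal W$. By an *equivariant bimodule* we mean a finite dimensional $\mathcal W$-bimodule with a compatible rational action of $Q$, whose differential is the commutator action of $\operatorname{Lie}Q$. By [Lo1, Theorem 1.3.1 and §§3.3–3.4] there is an exact functor $B\mapsto B_\dagger$ from $\mathcal H_C$ to equivariant bimodules, with the following properties.

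(a) It respects tensor products and the action of $Z$, and $\dim B_\dagger=m(B)$. If $\mathfrak p$ belongs to $C$, then $(U/\mathfrak p)_\dagger$ is a quotient algebra $D_{\mathfrak p}$ of $\mathcal W$. If $\mathfrak p$ kills $B$ on one side, then $\mathcal W$ acts on $B_\dagger$ on that side through $D_{\mathfrak p}$.

(b) It identifies the quotient of $\mathcal H_C$ by the objects with $m=0$ with a full subcategory closed under subquotients.

(c) If $B$ has a good filtration such that $\operatorname{gr}B$ is a $\mathbb C[\bar{\mathbb O}]$-module, then $B_\dagger$ is isomorphic as a $Q$-module to the fibre of $\operatorname{gr}B$ at $e$.

Here and in 2.6, $U$ is filtered with $\mathfrak g$ in degree $2$.

**2.6.** The variety $\tilde{\mathbb O}=\tilde G/Z_{\tilde G}(e)^0$ is a Galois cover of $\mathbb O$ with group $A=Q/Q^0$. The graded algebra $\mathbb C[\tilde{\mathbb O}]$ is finite over $S(\mathfrak g)$, and its spectrum is a conical symplectic singularity. Every such singularity has a canonical quantization, to which finite groups of graded Poisson automorphisms lift. In our case this gives the following ([Lo2, §3], [LMM, Ch. 4–6]).

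(a) There are a filtered algebra $\mathcal A$ with an action of $A$, and a filtered homomorphism $U\to\mathcal A^A\subset\mathcal A$, whose associated graded is $S(\mathfrak g)\to\mathbb C[\mathbb O]\subset\mathbb C[\tilde{\mathbb O}]$. The kernel $\mathfrak p_0$ of $U\to\mathcal A$ is primitive.

In particular $\mathcal A\in\mathcal H_C$, and $\mathfrak p_0$ belongs to $C$ by 2.2(a).

## 3. The upper bounds

**3.1.** In this section $\mathfrak p$ is a primitive ideal belonging to $C$, and $D=D_{\mathfrak p}$. Let $\Sigma(\mathfrak p)$ be the finite set of isomorphism classes of simple Harish-Chandra bimodules with both annihilators equal to $\mathfrak p$. By 2.2(a), (b), these are the simple bimodules which are killed by $\mathfrak p$ on both sides and have $m\ne0$. Let $\Sigma_0(\mathfrak p)$ be the subset on which $Z$ acts trivially. Put
$$r(B)=\frac{m(B)}{m(U/\mathfrak p)}=\frac{\dim B_\dagger}{\dim D}\quad(B\in\mathcal H_C),\qquad f(\mathfrak p)=\sum_{B\in\Sigma_0(\mathfrak p)}r(B)^2.$$
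Let $c(\mathfrak p)$ be the number of characters by which $Z$ acts on members of $\Sigma(\mathfrak p)$.

By 2.5(b), the $B_\dagger$ with $B\in\Sigma(\mathfrak p)$ are pairwise nonisomorphic simple equivariant $D$-bimodules.

**3.2.** We show:

(a) *The only $Q$-stable ideals of $D$ are $0$ and $D$. Hence $D$ is a product of matrix algebras $D_i\cong M_n(\mathbb C)$, permuted transitively by $Q$.*

(b) *If $B\in\Sigma(\mathfrak p)$, then $r(B)$ is a positive integer, and $B_\dagger$ is a free left $D$-module of rank $r(B)$.*

By 2.2(b), $U/\mathfrak p$ is simple in the quotient category of 2.5(b). This gives the first assertion of (a). The second follows because the radical of $D$ is $Q$-stable.

The subspaces $D_iB_\dagger$ are permuted transitively by $Q$, so they have the same dimension. This dimension is a multiple of $n^2$, since every simple $D$-bimodule has dimension $n^2$. This proves (b).

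**3.3.** Let $B$ be a Harish-Chandra bimodule killed by $\mathfrak p$ on both sides, on which $Z$ acts trivially. Let $T$ be the image of $D\otimes D^{\mathrm{op}}$ in $\operatorname{End}_{\mathbb C}(B_\dagger)$. Let $g_1,\dots,g_{\mathbf z_C}$ be representatives for $Q/ZQ^0$. We show:
$$\dim\sum_{i=1}^{\mathbf z_C}Tg_i=(\dim D)^2\sum_{B'}r(B')^2,\tag{a}$$
*where $B'$ runs over those members of $\Sigma_0(\mathfrak p)$ that are composition factors of $B$.*

The Lie algebra of $Q$ acts on $B_\dagger$ by elements of $T$, and hence so does $Q^0$. Since $Q$ normalizes $T$, the space $\sum_iTg_i$ is the algebra generated by $T$ and $Q$.

This algebra acts semisimply on $B_\dagger$. Indeed, $T$ is semisimple, so there is a $T$-linear projection onto any submodule. It commutes with $Q^0$, and we can average it over $Q/Q^0$.

The distinct simple constituents of $B_\dagger$ are the $B'_\dagger$. By Burnside's theorem the algebra is $\prod_{B'}\operatorname{End}_{\mathbb C}(B'_\dagger)$. This proves (a).

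**Proposition 3.4.** *We have $f(\mathfrak p)\le\mathbf z_C$. If equality holds, then $c(\mathfrak p)\le\tilde{\mathbf z}_C/\mathbf z_C$.*

Apply 3.3(a) to the direct sum $B$ of the members of $\Sigma_0(\mathfrak p)$. We get
$$(\dim D)^2f(\mathfrak p)\le\mathbf z_C\dim T\le\mathbf z_C(\dim D)^2,$$
which is the first assertion.

If equality holds, the semisimple algebra $D\otimes D^{\mathrm{op}}$ acts faithfully on $B_\dagger$. So for any $B'\in\Sigma(\mathfrak p)$ there is an embedding of $D$-bimodules of $B'_\dagger$ into a sum of copies of $B_\dagger$. It commutes with $\operatorname{Lie}Q$, hence with $Q^0$. Therefore $Z\cap Q^0$ acts trivially on $B'_\dagger$, and so on $B'$. Thus $c(\mathfrak p)\le|Z/(Z\cap Q^0)|$. The proposition is proved.

## 4. An ideal attaining the bounds

**Proposition 4.1.** *For every unipotent class $C$ there is a regular primitive ideal $\mathfrak p$ belonging to $C$ such that $f(\mathfrak p)=\mathbf z_C$ and $c(\mathfrak p)=\tilde{\mathbf z}_C/\mathbf z_C$.*

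The proof is given in 4.2–4.4.

**4.2.** Let $\mathcal A$ and $\mathfrak p_0$ be as in 2.6. We have $U/\mathfrak p_0\subset\mathcal A^A$ and $\operatorname{gr}\mathcal A^A=\mathbb C[\mathbb O]$, so $m(U/\mathfrak p_0)=1$. Hence

(a) $D_{\mathfrak p_0}=\mathbb C$.

The fibre of $\operatorname{gr}\mathcal A$ at $e$ is the space of functions on the fibre of $\tilde{\mathbb O}\to\mathbb O$. So by 2.5(c),

(b) as a $Q$-module, $\mathcal A_\dagger$ is the regular representation $\mathbb C[Q/Q^0]$.

**4.3.** The ideal $\mathfrak p_0$ need not be regular. Write $\mathfrak p_0=\operatorname{Ann}L(\nu)$, choose a dominant regular $\lambda\in\nu+X$, and let $B'=B(\nu)$ be as in 2.3(b). Then $Z$ acts trivially on $B'$, and the left annihilator of $B'$ is $\mathfrak p_0$. By 2.2(a), its right annihilator $\mathfrak p$ is a regular primitive ideal belonging to $C$, and $m(B')\ne0$.

Interchange the two sides of $B'$ by means of the Chevalley antiautomorphism. By 2.2(c) we obtain a simple Harish-Chandra bimodule $B''$ with left annihilator $\mathfrak p$ and right annihilator $\mathfrak p_0$. Again $Z$ acts trivially and $m(B'')\ne0$.

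Put $D=D_{\mathfrak p}$. The annihilators in $D$ of the left module $B''_\dagger$ and of the right module $B'_\dagger$ are proper $Q$-stable ideals. They vanish by 3.2(a). Hence

(a) $D\otimes D^{\mathrm{op}}$ acts faithfully on $N=B''_\dagger\otimes_{\mathbb C}B'_\dagger$.

**4.4.** The bimodule $B=B''\otimes_U\mathcal A\otimes_UB'$ is killed by $\mathfrak p$ on both sides. By 4.2(a), the tensor products over $\mathcal W$ that compute $B_\dagger$ are tensor products over $\mathbb C$. So 4.2(b) gives
$$B_\dagger=N\otimes_{\mathbb C}\mathbb C[Q/Q^0],$$
where $D\otimes D^{\mathrm{op}}$ acts on the first factor and $Q$ acts diagonally.

Every character of $Z/(Z\cap Q^0)$ occurs in $B_\dagger$. It therefore occurs on some composition factor of $B$ with $m\ne0$. Thus $c(\mathfrak p)\ge\tilde{\mathbf z}_C/\mathbf z_C$.

Now apply 3.3 to the bimodule of invariants $B^Z$, for which $(B^Z)_\dagger=N\otimes\mathbb C[Q/ZQ^0]$. By 4.3(a) we have $\dim T=(\dim D)^2$. The $g_i$ act on the second factor by linearly independent operators, so the sum $\sum_iTg_i$ is direct. Then 3.3(a) gives $f(\mathfrak p)\ge\mathbf z_C$.

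By 3.4 both inequalities are equalities. This proves 4.1.

## 5. Cells

In this section $\lambda$ is dominant regular, $\Gamma$ is a left cell of $W_\lambda$, and $\Theta$ is the two-sided cell containing $\Gamma$. We put $\mathfrak p=\mathfrak p_x$ for $x\in\Gamma$, and $E_1=E_\Theta$. We use 2.1 with $W'=W_\lambda$, and 2.5 for the class to which $\mathfrak p$ belongs.

**Proposition 5.1.** *We have $f(\mathfrak p)=f_{E_1}$ and $c(\mathfrak p)=c(\lambda,E_1)$.*

The proof is given in 5.2–5.5.

**5.2.** By 2.3(a), (c), the set $\Sigma(\mathfrak p)$ consists of the bimodules $B(x^{-1}\omega\lambda)$ with $\omega\in\Omega_\lambda$ and $x\in\Gamma\cap(\omega\Gamma\omega^{-1})^{-1}$. On such a bimodule $Z$ acts by the class of $\omega\lambda-\lambda$, and this class determines $\omega$. Hence:

(a) $\Sigma_0(\mathfrak p)=\{B_y;\ y\in H\}$, where $H=\Gamma\cap\Gamma^{-1}$;

(b) $c(\mathfrak p)$ is the number of $\omega\in\Omega_\lambda$ such that $\Gamma\cap(\omega\Gamma\omega^{-1})^{-1}\ne\emptyset$.

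**5.3.** Let $K'\subset K$ be spanned by the $B_x$ with $\mathfrak p_x\supset\mathfrak p$, and $K''$ by those with $\mathfrak p_x\supsetneq\mathfrak p$. A projective functor can only enlarge the right annihilator, so $K'$ and $K''$ are $W_\lambda$-submodules. The quotient $K'/K''$ has basis $B_x$ ($x\in\Gamma$), and by 2.3(d) it is dual to $[\Gamma]$. So by 2.1(b),
$$\varphi\mapsto\hat\varphi=\sum_{x\in\Gamma}\varphi(B_x)\,t_x$$
is an isomorphism of $W_\lambda$-modules $(K'/K'')^*\to\mathbf Jt_d$.

By 2.4(a), (b), the map $\pi$ induces a $W_\lambda$-linear map $K'/K''\to E_1$. Compose it with evaluation at $\lambda$. Since $E_1$ is self-dual, we obtain:

(a) *the element $\eta=\sum_{x\in\Gamma}\pi(B_x)(\lambda)\,t_x$, whose coefficients are all positive, lies in the factor $\operatorname{End}(E_1)$ of $\mathbf J$. In particular $E_1$ occurs in $[\Gamma]$.*

**5.4.** We show that $f(\mathfrak p)=f_{E_1}$. The function $r$ defines a linear form on $K'/K''$. Put
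$$\xi=t_d\hat r=\sum_{y\in H}r(B_y)\,t_y\in t_d\mathbf Jt_d.$$

Let $y\in H$ and let $F$ be a projective functor as in 2.3(d). Since $F$ is exact and commutes with direct sums, and $\mathfrak pB_y=0$, we have $F(B_y)=F(U/\mathfrak p)\otimes_UB_y$. By 2.5(a) and 3.2(b) it follows that
$$r(F(B_y))=r(F(U/\mathfrak p))\,r(B_y).$$
The forms $r\circ F$ span the $W_\lambda$-submodule generated by $r$. So every $\varphi$ in this submodule satisfies $\varphi(B_y)=\varphi(U/\mathfrak p)\,r(B_y)$ for all $y\in H$. In other words, $t_d\hat\varphi=\varphi(U/\mathfrak p)\,\xi$. As $\xi\in\mathbf J\hat r$, we get
$$t_d\mathbf J\xi=\mathbb C\xi.\tag{a}$$

For $y\in H$ we can therefore write $t_y^*\xi=n_y\xi$. Applying $\tau$ gives $r(B_y)=n_y\,r(B_d)$. Thus $n_y$ is a rational eigenvalue of an integer matrix, so it is an integer. Hence the positive integer $r(B_d)$ divides every $r(B_y)$, $y\in H$. Summing over composition factors, it divides $r(U/\mathfrak p)=1$. So $r(B_d)=1$ and $n_y=r(B_y)$. By 5.2(a) this means that
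$$\tau(\xi)=1,\qquad \xi^*\xi=f(\mathfrak p)\,\xi.$$

The second equation shows that $\xi^*=\xi$ and that $\epsilon=\xi/f(\mathfrak p)$ is an idempotent. By (a) we have $\epsilon\mathbf J\epsilon=\mathbb C\epsilon$. So $\epsilon$ is an idempotent of rank one in a single factor $\operatorname{End}(E)$ of $\mathbf J$.

By 2.1(c) and the positivity of the coefficients, $\tau(\eta\xi)=\tau(\eta\xi^*)>0$. Thus $\eta\xi\ne0$, and 5.3(a) forces $E=E_1$. Finally
$$1/f_{E_1}=\tau(\epsilon)=1/f(\mathfrak p).$$

**5.5.** We show that $c(\mathfrak p)=c(\lambda,E_1)$. Let $\Gamma'$ be any left cell, with element $d'$ as in 2.1(a). Then
$$|\Gamma\cap\Gamma'^{-1}|=\dim t_{d'}\mathbf Jt_d=\dim\operatorname{Hom}_{W_\lambda}([\Gamma'],[\Gamma]).$$
If $\Gamma'\not\subset\Theta$, the left side is zero. If $\Gamma'\subset\Theta$, the right side is nonzero, since both modules contain $E_\Theta$ by 5.3(a).

By 2.4(b) and 5.3(a), any special representation other than $E_\Theta$ occurs in some $[\Gamma']$ with $\Gamma'\not\subset\Theta$. So $E_\Theta$ is the only special constituent of $[\Gamma]$. It follows that $\Gamma\cap\Gamma'^{-1}\ne\emptyset$ if and only if $[\Gamma]$ and $[\Gamma']$ have the same special constituent.

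For $\omega\in\Omega_\lambda$, the special constituent of $[\omega\Gamma\omega^{-1}]$ is ${}^\omega E_1$. So by 5.2(b), $c(\mathfrak p)$ is the number of $\omega\in\Omega_\lambda$ that fix $E_1$. This proves 5.1.

## 6. End of the proof

**6.1.** Let $E\in\bar{\mathcal S}_W$ and $(J,E_1)\in\mathcal Z_E$. Choose $\lambda$ as in 1.5(a). By 2.4(b) we have $E_1=E_\Theta$ for a two-sided cell $\Theta$ of $W_\lambda$. Take $x\in\Theta$, and let $C$ be the class to which $\mathfrak p_x$ belongs.

By 2.4(c) we have $E=\rho_C$ and $b_E=b_{E_1}=\mathbf b_C$. Thus $\bar{\mathcal S}_W\subset\tilde{\mathcal S}_W$, and $C$ depends only on $E$. By 5.1 we have $f(\mathfrak p_x)=f_{E_1}$ and $c(\mathfrak p_x)=|\Omega_{J,E_1}|$. So 3.4 gives:

(a) *$f_{E_1}\le\mathbf z_C$, and if equality holds then $|\Omega_{J,E_1}|\le\tilde{\mathbf z}_C/\mathbf z_C$.*

**6.2.** Conversely, let $C$ be any unipotent class, and let $\mathfrak p$ be as in 4.1. Write $\mathfrak p=\mathfrak p_x$, with $\lambda$ dominant regular and $x$ in a two-sided cell $\Theta$ of $W_\lambda$. By 2.4(c) and 5.1,
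$$j(E_\Theta)=\rho_C,\qquad f_{E_\Theta}=\mathbf z_C,\qquad c(\lambda,E_\Theta)=\tilde{\mathbf z}_C/\mathbf z_C.$$
Conjugating as in 1.5(b), we obtain:

(a) *there is a pair $(J,E_1)\in\mathcal Z_{\rho_C}$ with $f_{E_1}=\mathbf z_C$ and $|\Omega_{J,E_1}|\ge\tilde{\mathbf z}_C/\mathbf z_C$.*

In particular $\rho_C\in\bar{\mathcal S}_W$. Together with 6.1 this proves 1.4(a) and 1.4(b1). Comparing 6.1(a) with 6.2(a) gives 1.4(b2) and 1.4(b3). Theorem 1.4 is proved.

## Index

0.1: $\tilde G,\ Z,\ \mathbf b_C,\ \mathbf z_C,\ \tilde{\mathbf z}_C,\ \rho_C$

1.1: $f_E,\ a_E,\ b_E,\ \mathcal S_{W'},\ j$

1.2: $X,\ P,\ \delta,\ \check\delta,\ \tilde I,\ W_J,\ \Omega,\ \Omega_{J,E_1}$

1.3: $\mathcal Z_E,\ \bar{\mathcal S}_W,\ \tilde{\mathcal S}_W,\ \mathfrak a_E,\ \mathfrak c_E$

1.5: $W_\lambda,\ \hat W_\lambda,\ c(\lambda,E_1)$

2.1: $\kappa_x,\ [\Gamma],\ \mathbf J,\ t_x,\ d,\ \tau$

2.2: $V(B),\ M(\nu),\ L(\nu)$

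2.3: $\Omega_\lambda,\ \mathfrak p_x,\ B(\nu),\ B_x,\ K$

2.4: $\pi,\ E_\Theta$

2.5: $Q,\ \mathcal H_C,\ m,\ \mathcal W,\ B_\dagger,\ D_{\mathfrak p}$

2.6: $\mathcal A,\ \mathfrak p_0$

3.1: $\Sigma(\mathfrak p),\ \Sigma_0(\mathfrak p),\ r,\ f(\mathfrak p),\ c(\mathfrak p)$
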